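# The Supermarket Model with General Service Times in Heavy Traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Customers arrive at $N$ FCFS queues as a Poisson stream of rate $N\lambda$. Each samples a few queues at random, $d>1$ on average, and joins a shortest one. Service times have a general distribution with mean one and finite variance. Bramson, Lu and Prabhakar conjectured that in equilibrium the queues become independent as $N\to\infty$. They proved this for decreasing hazard rates and for small $\lambda$.

We prove the conjecture in heavy traffic. For every spread-out service distribution with finite variance there is $\lambda_0<1$ such that, for each $\lambda\in(\lambda_0,1)$, the mean field model has a globally attracting fixed point and the stationary queues are asymptotically independent. Without the spread-out assumption, we show that the mean waiting time of a large system is $\log(1-\lambda)/\log z+O(1)$, where $z$ is the probability that a busy period of the M/G/1 queue with arrival rate $d$ ends. Under a moment condition, queue lengths have doubly exponential tails at every load. These results are then applied to the supermarket game.

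*AMS subject classifications:* Primary 60K35; secondary 60K25, 91A40.

*Keywords:* Mean Field Model, Load Balancing, Propagation of Chaos, Heavy Traffic, Nash Equilibrium.

## 1 Introduction

A customer enters a system of many parallel servers, inspects a few queues at random, and joins the shortest one she has seen. This is the *supermarket model*. If she pays for each inspection and decides how many to make, it becomes the *supermarket game* of Xu and Hajek [23]. Large systems of either kind are usually analyzed through a mean field model, which treats the queues as independent. This paper justifies that treatment for heavily loaded systems with general service times.

### 1.1 Motivation

The classical theory assumes exponential service. The dynamics are then monotone: a system that starts with longer queues can be coupled so that it keeps them. Monotonicity forces the mean field model to converge, and so connects it to the equilibrium of the finite system.

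Gamma, lognormal and shifted exponential service times are often more realistic [1], and for them this argument fails. One can still compute a mean field fixed point, but it has not been known whether the fixed point describes the finite system. The gap matters most near full load, where sampling saves the most time.

Three questions follow. Are the queues of a large, heavily loaded system independent? How long do customers wait? How many queues will they choose to sample, and does their sampling help others?

### 1.2 Main Results

Let the service time $S$ have mean one and finite variance, and let $d>1$ be the mean number of sampled queues. The main result is the following.

- If $S$ is spread out, for instance if it has a density, then for every fixed $\lambda$ sufficiently close to one the mean field model has a unique fixed point, which is globally attracting. The stationary law of any fixed number of queues converges in total variation to the corresponding product law (Theorem 3).

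Two performance results need neither independence nor the spread-out assumption. In particular, they cover constant service times.

- As $\lambda\to1$, the queue lengths and mean waiting time of a large system are
$$\frac{\log(1-\lambda)}{\log z}+O(1),\qquad\text{where } z=\mathbb E\,e^{-d(1-z)S},\quad 0<z<1$$
(Theorem 4).
- Suppose everyone samples at least $\ell\ge2$ queues and $\mathbb ES^\beta<\infty$ for some $\beta>\ell/(\ell-1)$. Then the limiting queue length tail is doubly exponential at *every* load $\lambda<1$ (Theorem 5).

For the game, we obtain the following.

- In heavy traffic, raising the mean number of samples reduces everyone's waiting time (Corollary 1).
- For all $N$ and $\lambda$, the mean number of samples in a Nash equilibrium obeys an explicit bound that does not involve $N$ or $\lambda$ (Theorem 6).
- For spread-out $S$ in heavy traffic, the mean field game has a Nash equilibrium that is an approximate equilibrium for large $N$ (Theorem 7).

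The proof of independence rests on the observation that monotonicity fails only at the boundary. The difference of two mean field solutions is transported by a Markov process as long as it concerns customers who are not in service. In heavy traffic a short queue wins almost every comparison, so near the boundary it behaves as an overloaded M/G/1 queue. For that queue, a discrepancy reaching the boundary is eventually reduced by the factor $1-1/d$, whatever the spread-out service distribution.

### 1.3 Related Work

Vvedenskaya, Dobrushin and Karpelevich [22] and Mitzenmacher [16] found the doubly exponential tail for exponential service, and Graham [11] proved propagation of chaos in equilibrium. Xu and Hajek [23] extended the latter to random sample sizes and analyzed the game.

Bramson, Lu and Prabhakar [6] proposed asymptotic independence for general service times as an ansatz. In [7] they proved it for FCFS queues with decreasing hazard rate, and for general service times at sufficiently small load. In [8] they assumed it and identified the threshold $\beta=d/(d-1)$ for doubly exponential tails. Van Houdt [21] proved global attraction for hyperexponential service, and Shneer and Stolyar [19] proved independence for policies that compare workloads. Both use monotonicity.

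Aghajani and Ramanan [2] derived the mean field limit on bounded time intervals for general service times. Agarwal and Ramanan [1] characterized its fixed points, bounded their tails, and left convergence to the fixed point open. We know of no earlier proof of the FCFS ansatz at high load beyond decreasing hazard rates.

For exponential service, $z=1/d$. In that case the leading term of Theorem 4 is due to Mitzenmacher [16], and Hellemans and Van Houdt [12] treat related policies. Markovian models in which the load tends to one together with $N$ are studied in [9, 14].

Several of our tools are borrowed. The tail measures of Section 3.3 are those of [2], with residual times in place of ages. Exponential potentials are standard in balanced allocation [18], and the tail recursion follows the layered inductions of [4, 8]. We also use renewal coupling [15], the coupling of Sznitman [20], and the interchange of limits in [11].

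### 1.4 Organization of the Paper

Section 2 defines the model. Section 3 determines the long-time behavior of the mean field model, and Section 4 transfers it to finite systems. Section 5 treats the game, and Section 6 concludes. The longer proofs are collected in the Appendix.

## 2 Model and Notation

### 2.1 Model

There are $N\ge L_{\max}\ge2$ FCFS queues and a Poisson arrival stream of rate $N\lambda$, with $0<\lambda<1$. Service times are independent copies of a positive random variable $S$ with law $G$, and each is drawn when its service starts. Throughout the paper,
$$\mathbb ES=1,\qquad \mathbb ES^2<\infty .$$
The law $G$ is *spread out* if some convolution power of $G$ has a nonzero absolutely continuous part. This is assumed only where stated.

A *strategy* is a probability law $\mu$ on $\{1,\dots,L_{\max}\}$. Each customer draws $L$ from $\mu$, samples $L$ distinct queues uniformly, and joins one with the fewest customers, breaking ties uniformly. Put
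$$u(\xi)=\sum_L\mu(L)\xi^L,\qquad d=u'(1).$$

The state of a queue is $(Q,R)$, its length and the residual time of its current service. The state space is $\mathscr X=\{(0,0)\}\cup\mathscr X_+$, where $\mathscr X_+=\{1,2,\dots\}\times(0,\infty)$. Set
$$Y=(Q-1)^+,\qquad X=Y+R,$$
so that $X$ is the expected workload given the state.

The system is positive Harris recurrent for every $\lambda<1$ [10, 5]. Its unique stationary law is exchangeable, and $\pi^{N,n}$ denotes the marginal on $n$ queues. When the population uses $\mu$, a customer who samples $L$ queues has mean waiting time, including service,
$$W^N(L,\mu)=1+\mathbb E\big[X\text{ of the queue chosen among queues }1,\dots,L\big].\tag{2.1}$$
Her cost is $\mathcal C^N(L,\mu)=c_wW^N(L,\mu)+c_sL$, where $c_w,c_s>0$. Both functions extend linearly to mixed strategies in the first argument. A strategy $\mu$ is a *Nash equilibrium* if it minimizes $\mathcal C^N(\cdot,\mu)$.

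The function $\kappa/(1-\mathbb Ee^{-\kappa S})$ is continuous and strictly increasing from $1$ to $\infty$ on $(0,\infty)$. For $d>1$, let $\kappa_*$ be the point where it equals $d$, and define
$$z=\mathbb Ee^{-\kappa_*S},\qquad \varepsilon=1-\lambda,\qquad m=\frac{\log\varepsilon}{\log z}.$$
Then $\kappa_*=d(1-z)$, and $z$ is continuous and strictly decreasing in $d$.

### 2.2 Notation

For a signed measure $\Delta$, $\|\Delta\|$ is the total mass of $|\Delta|$. Kernels act on measures from the right.

We fix a strategy $\mu_0\ne\delta_1$, with mean $d_0>1$, and let $\mu$ range over a small neighborhood of it. A statement holds *in heavy traffic* if it holds for all $(\lambda,\mu)$ close enough to $(1,\mu_0)$ with $\lambda<1$. This neighborhood and the positive constants $c,C$ depend only on $G$, $L_{\max}$ and $\mu_0$. The constants may change from line to line. Since $u'(0)=\mu(1)<1$, we can fix $\theta\in(0,1/4)$ and $\eta_0\in(0,1)$ with
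$$u'(\eta_0)\le1-4\theta .\tag{2.2}$$

A set $\mathcal K$ of laws on $\mathscr X$ is *admissible* if $X$ is uniformly integrable under these laws. Given $\mathcal K$, a statement holds *eventually* if it holds for all mean field solutions started in $\mathcal K$, at all times after some $t_0=t_0(\lambda,\mu,\mathcal K)$. We write $\overline{\lim}$ for $\limsup_{t\to\infty}\sup_{\nu_0\in\mathcal K}$.

## 3 Long-Time Behavior of the Mean Field Model

This section shows that in heavy traffic all mean field solutions merge. An arbitrary admissible set $\mathcal K$ is fixed throughout.

### 3.1 Mean Field Model

For a law $\nu$ on $\mathscr X$, put $s_k=\nu(Q\ge k)$ and $p_0=\nu(Q=0)$. For $k\ge1$, put $p_k(dr)=\nu(Q=k,R\in dr)$. Define
$$a(\xi,\xi')=\lambda\,\frac{u(\xi)-u(\xi')}{\xi-\xi'},\qquad a_k=a(s_k,s_{k+1}).$$
The function $a$ is a polynomial with nonnegative coefficients. Also, $a_k/\lambda$ is the mean of $u'$ over $[s_{k+1},s_k]$, so
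$$\lambda u'(s_{k+1})\le a_k\le\lambda u'(s_k)\le d .\tag{3.1}$$

A family $(\nu_t)_{t\ge0}$ is a *mean field solution* if a single queue, started from $\nu_0$ and fed at rate $a_k(\nu_t)$ when its length is $k$, has law $\nu_t$ at every time $t$. We call this queue $(Q_t,R_t)$, and write $x(t)=\mathbb EX_t$. A *fixed point* is a constant solution, called an equilibrium environment in [8].

Arrivals are always generated from a unit-rate Poisson process on $\mathbb R\times[0,L_{\max}]$, by accepting the points whose mark is at most the current arrival rate.

**Lemma 1.** *(a) Each initial law $\nu$ has a unique solution $\Phi_t\nu=\Phi_t^\mu\nu$, and*
$$\|\Phi^\mu_t\nu-\Phi^{\tilde\mu}_t\tilde\nu\|\le e^{Ct}\big(\|\nu-\tilde\nu\|+\|\mu-\tilde\mu\|\big).$$

*(b) For any queue with arrival intensity $\alpha_t\le L_{\max}$,*
$$\mathbb P(R_t>r)\le\mathbb P(R_0>r+t)+h(r),\qquad h(r)=C\sum_{j\ge0}\mathbb P(S>r+j),$$
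*and $h$ is integrable.*

*(c) For such a queue, let $b$ be Lipschitz, and let $\phi$ be convex with $\phi'$ bounded and 1-Lipschitz. Then*
$$d\,\mathbb E\phi(X_t-b(t))=\mathbb E\big[\phi'(X_t-b(t))\,(\alpha_t-\mathbf 1_{Q_t>0}-b'(t))\big]dt+dJ(t),$$
*where $J$ is nondecreasing and $J(t+1)-J(t)\le C$.*

*(d) Under any law $\nu$, $\mathbb Ea_Q=\lambda$. If $\chi$ is bounded, nondecreasing and 1-Lipschitz, then*
$$\mathbb E[\chi(X)(a_Q-\lambda)]\le-\tfrac12\lambda(1-\mu(1))\,\mathbb E|\chi(X)-\mathbb E\chi(X)|+C\,\mathbb ER .$$

*Proof.* (a) Two queues with common Poisson points and service times separate at rate at most $\sup_k|a_k-\tilde a_k|\le C(\|\nu_t-\tilde\nu_t\|+\|\mu-\tilde\mu\|)$. Picard iteration and Gronwall's inequality give the claim.

(b) The mean number of service starts in a unit interval is at most $\sum_{n\ge0}G^{*n}([0,1])<\infty$. A service that starts in $(t-j-1,t-j]$ and has residual above $r$ at time $t$ is longer than $r+j$. Sum over $j$. Integrability of $h$ follows from $\mathbb ES^2<\infty$.

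(c) The process $X$ decreases at unit speed when the queue is busy. It jumps by $1$ at each arrival and by $S-1$ at each service start. An arrival at an empty queue counts as the first jump followed by the second. Expand $\phi$ to first order at each jump. The first-order terms at service starts have mean zero. Each remainder lies between zero and half the squared jump, and $J(t)$ is their expected sum up to time $t$.

(d) Let $Y^1,Y^2,\dots$ be independent copies of $Y$, and let $L$ have law $\mu$. Then $\mathbb E[\chi(Y)a_Q]=\lambda\mathbb E\chi(\min_{i\le L}Y^i)$. Hence
$$\mathbb E[\chi(Y)(\lambda-a_Q)]\ge\tfrac12\lambda(1-\mu(1))\,\mathbb E|\chi(Y^1)-\chi(Y^2)|.$$
Apply Jensen's inequality and $|\chi(X)-\chi(Y)|\le R$. ∎

By (b), $R_t$ is uniformly integrable over all $t\ge0$ and $\nu_0\in\mathcal K$, and eventually $\mathbb ER_t\le C$. Since $Q_t$ is at most $Q_0$ plus a Poisson variable, $\Phi_t\mathcal K$ is admissible for each $t$. For linear $\phi$ we have $J=0$, so
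$$x'(t)=p_0(t)-\varepsilon.\tag{3.2}$$

**Lemma 2.** *Let $b\ge0$ be Lipschitz with $b'\ge-\theta$. Suppose that for $t\le t_1$ we have $a_k(\nu_t)\le1-4\theta$ whenever $k\ge b(t)$. Then, for $t\le t_1$,*
$$\mathbb E(X_t-b(t))^++\mathbb ER_t\le C+C\,\mathbb E[X_0;X_0>\theta t/2].$$

*Proof.* Appendix A.1. ∎

**Lemma 3.** *For every $\lambda<1$, $\sup_tx(t)\le C(1+x(0))/\varepsilon$ and $\overline{\lim}\,x(t)\le C/\varepsilon$.*

*Proof.* Appendix A.2. ∎

### 3.2 Queue Lengths in Heavy Traffic

The next theorem locates every solution at large times, whether or not it converges.

**Theorem 1.** *In heavy traffic, $\overline{\lim}\,\mathbb E|X_t-m|\le C$ and $\overline{\lim}\,\mathbb E|Q_t-m|\le C$.*

*Proof.* Appendix A.3. ∎

**Remark 1.** The value of $m$ has a simple explanation. A queue far below the others receives customers at rate close to $d$, so it descends $k$ further levels with probability about $z^k$. The idle fraction must be $\varepsilon$, which suggests that the bulk sits where $z^m=\varepsilon$.

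### 3.3 The Difference of Two Solutions

The *tail measure* of $\nu$ is the measure on $\mathscr X_+$ given by $\sigma(k,dr)=\nu(Q\ge k,R\in dr)$. We call $k$ the *level*. Since $\nu$ is recovered by differencing in $k$,
$$\|\nu-\tilde\nu\|\le2\|\sigma-\tilde\sigma\|.\tag{3.3}$$

Let $\mathsf P_t$ be the following sub-Markov semigroup on $\mathscr X_+$. The residual decreases at unit speed. When it reaches zero, the level drops by one and a new residual is drawn from $G$. Mass reaching level zero is removed. Without arrivals, tail measures evolve by $\mathsf P_t$.

Put $\gamma=\delta_1\otimes G$. An arrival at a queue in state $(k,r)$ adds $\delta_{(k+1,r)}$ to its tail measure, and an arrival at an empty queue adds $\gamma$. Therefore
$$\sigma_t=\sigma_0\mathsf P_t+\int_0^t\Lambda(\sigma_v)\mathsf P_{t-v}\,dv,\qquad \Lambda(\sigma)=\lambda(1-u(s_1))\gamma+\sum_{k\ge1}a_k\,\delta_{k+1}\otimes p_k .$$
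Here $s_k$ is the mass of $\sigma(k,\cdot)$ and $p_k=\sigma(k,\cdot)-\sigma(k+1,\cdot)$. The derivative of $\Lambda$ in the direction $\delta_{(k,r)}$ is
$$\delta_{k+1}\otimes\big(a_k\delta_r+\partial_1a(s_k,s_{k+1})\,p_k\big)+\begin{cases}\delta_k\otimes\big(\partial_2a(s_{k-1},s_k)\,p_{k-1}-a_{k-1}\delta_r\big),&k\ge2,\\-\lambda u'(s_1)\,\gamma,&k=1.\end{cases}\tag{3.4}$$
Differentiating $(\xi-\xi')a(\xi,\xi')=\lambda(u(\xi)-u(\xi'))$ shows that the first term has mass $\lambda u'(s_k)$ and the second has mass $-\lambda u'(s_k)$. For $k\ge2$, the only negative contribution is at $(k,r)$ itself. Thus, *on levels $k\ge2$, (3.4) is the generator of a Markov jump process* with jump rate at most $d$.

Now take two solutions $\nu_t,\tilde\nu_t$ started in $\mathcal K$. Let $\mathsf A_t((k,r),\cdot)$ be the average of (3.4) along the line segment from $\tilde\nu_t$ to $\nu_t$. It has norm at most $2d$, and it is again a Markov generator on levels $k\ge2$. The difference $\Delta_t=\sigma_t-\tilde\sigma_t$ satisfies $\Lambda(\sigma_t)-\Lambda(\tilde\sigma_t)=\Delta_t\mathsf A_t$ exactly. Hence
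$$\Delta_t=\Delta_v\mathsf U_{v,t},\qquad \mathsf U_{v,t}=\sum_{n\ge0}\int_{v<t_1<\dots<t_n<t}\mathsf P_{t_1-v}\mathsf A_{t_1}\mathsf P_{t_2-t_1}\cdots\mathsf A_{t_n}\mathsf P_{t-t_n}\,dt_1\cdots dt_n.\tag{3.5}$$
The signed kernel $\mathsf U_{v,t}$ has norm at most $e^{2d(t-v)}$.

Let $Z$ be the Markov process on levels $k\ge2$ that moves by $\mathsf P$ and jumps by $\mathsf A_t$. Let $\tau$ be the time at which it enters level one. Entry occurs through a service completion, so $Z_\tau$ has law $\gamma$ given $\tau$.

**Lemma 4.** *If $y$ has level at least two and $Z_v=y$, then*
$$\mathsf U_{v,t}(y,\cdot)=\mathbb P(Z_t\in\cdot\,,\ \tau>t)+\mathbb E[\gamma\mathsf U_{\tau,t};\tau\le t].\tag{3.6}$$
*If $y=(1,r)$, then*
$$\mathsf U_{v,t}(y,\cdot)=\mathsf P_{t-v}(y,\cdot)+\int_0^{r\wedge(t-v)}\mathsf A_{v+t'}((1,r-t'),\cdot)\,\mathsf U_{v+t',t}\,dt'.\tag{3.7}$$

*Proof.* Splitting (3.5) at $t_1$ gives (3.7). For (3.6), let $\mathsf A'$ equal $\mathsf A$ on levels $k\ge2$ and vanish on level one. The associated kernel $\mathsf U'$ is the transition kernel of $Z$, continued by $\mathsf P$ after $\tau$. Duhamel's formula gives
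$$\mathsf U_{v,t}=\mathsf U'_{v,t}+\int_v^t\mathsf U'_{v,t'}(\mathsf A_{t'}-\mathsf A'_{t'})\mathsf U_{t',t}\,dt'.$$
Since $\mathsf A-\mathsf A'$ vanishes off level one, the strong Markov property at $\tau$ yields (3.6). ∎

The next lemma says that every discrepancy returns to the boundary.

**Lemma 5.** *For each $\lambda<1$ there is $C'=C'(\lambda,\mu,\mathcal K)$ such that, if $Z_v=(k,r)$ with $k\ge2$, then $\mathbb E(\tau-v)\le C'(k+r)$.*

*Proof.* Appendix A.4. ∎

To describe what happens at the boundary, define the weighted norm
$$\|\Delta\|_\omega=\int\omega\,d|\Delta|,\qquad \omega(1,r)=1+2L_{\max}r,\qquad\omega(k,r)=1\ \text{ for }k\ge2.$$
Let $\mathsf U^0_t$ be given by (3.5), with $v=0$ and the constant kernel
$$\mathsf A^0((k,r),\cdot)=d_0\,\delta_{(k+1,r)}-d_0\begin{cases}\delta_{(k,r)},&k\ge2,\\\gamma,&k=1.\end{cases}$$
It transports differences of tail measures for the M/G/1 queue with arrival rate $d_0$.

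**Lemma 6.** *If $G$ is spread out, then $\|\gamma\mathsf U^0_t\|_\omega\to1-1/d_0$ as $t\to\infty$.*

*Proof.* Appendix A.5. ∎

### 3.4 Global Attraction

**Lemma 7.** *Let $G$ be spread out. There are $T>0$ and $\rho<1$ such that, in heavy traffic, $\|\gamma\mathsf U_{v,v+T}\|_\omega\le\rho$ eventually in $v$.*

*Proof.* By Lemma 6, fix $T$ with $\|\gamma\mathsf U^0_T\|_\omega<1$. Mass enters level one with a residual of mean one. Hence $\|\mathsf P_t(y,\cdot)\|_\omega\le C\omega(y)$ and $\|\mathsf A_t(y,\cdot)\|_\omega\le C$. By (3.5), $\mathsf U_{v,t}$ has operator norm at most $Ce^{C(t-v)}$ for $\|\cdot\|_\omega$.

From (3.1) and (3.4),
$$\|(\mathsf A_t-\mathsf A^0)((k,r),\cdot)\|_\omega\le C\big(\varepsilon+\|\mu-\mu_0\|+\nu_t(Q\le k)+\tilde\nu_t(Q\le k)\big).$$
By Theorem 1, the last two terms are eventually at most $\min\{1,C/(m-k)^+\}$. The resulting bound is bounded in $k$, does not involve $\mathcal K$, and tends to zero for each $k$ as $(\lambda,\mu)\to(1,\mu_0)$. Now apply dominated convergence to
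$$\gamma\mathsf U_{v,v+T}-\gamma\mathsf U^0_T=\int_0^T\gamma\mathsf U^0_t\,(\mathsf A_{v+t}-\mathsf A^0)\,\mathsf U_{v+t,v+T}\,dt.\qquad∎$$

**Theorem 2.** *Let $G$ be spread out. In heavy traffic, for every admissible $\mathcal K$,*
$$\lim_{t\to\infty}\ \sup_{\nu,\tilde\nu\in\mathcal K}\|\Phi_t\nu-\Phi_t\tilde\nu\|=0 .$$

*Proof.* Choose $t_0$ so that Lemma 7 applies to all $v\ge t_0$. Below, suprema and uniformity refer to all $v\ge t_0$ and all pairs of solutions started in $\mathcal K$. Set
$$g(t)=\sup\|\gamma\mathsf U_{v,v+t}\|,\qquad\bar g(t)=\sup_{t'\le t}g(t'),$$
so that $1\le\bar g(t)\le e^{2dt}$.

We first show that $g$ is bounded. If $y$ has level at least two, (3.6) gives $\|\mathsf U_{v,v+t}(y,\cdot)\|\le\bar g(t)$. The measure $\mathsf A_t((1,r),\cdot)$ consists of mass at most $d$ on level two and a multiple of $\gamma$ of size at most $d$. So (3.7) shows that for every $y$,
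$$\|\mathsf U_{v,v+t}(y,\cdot)\|\le\omega(y)\bar g(t).\tag{3.8}$$
Lemma 7 now gives $g(T+t)\le\rho\bar g(t)$. It follows that $\bar g(t)\le\bar g(T)$ for all $t$.

Let $g_\infty=\limsup_{t\to\infty}g(t)$. If $y$ has level at least two, (3.6) gives
$$\|\mathsf U_{v,v+t}(y,\cdot)\|\le\bar g(T)\,\mathbb P(\tau-v>t/2)+\sup_{t'\ge t/2}g(t').$$
By Lemma 5, the right side is $g_\infty+o(1)$, uniformly on bounded sets of $y$. Insert this into (3.7), using (3.8) and the uniform tightness of the measures $p_1$. We obtain
$$\|\mathsf U_{v,v+t}(y,\cdot)\|\le\omega(y)g_\infty+o(1)\quad\text{uniformly on bounded subsets of }\mathscr X_+.\tag{3.9}$$

The measures $\omega|\gamma\mathsf U_{v,v+T}|$ are uniformly tight. Indeed, the series (3.5) converges uniformly in $\|\cdot\|_\omega$. In its $n$th term the level is at most $n+1$, and the residual is bounded by one of at most $2n+1$ draws from $G$ or from the measures $p_k$. The latter are dominated by the uniformly tight laws of $R$. At level one, where $\omega$ is unbounded, the draw is from $G$, which has finite mean.

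We may therefore integrate (3.9) against $|\gamma\mathsf U_{v,v+T}|$, using (3.8) outside a bounded set. This gives $g_\infty\le\rho g_\infty$, so $g_\infty=0$.

Finally, $|\Delta_{t_0}|\le\sigma_{t_0}+\tilde\sigma_{t_0}$, and $\Phi_{t_0}\mathcal K$ is admissible. Hence the measures $\omega|\Delta_{t_0}|$ are uniformly bounded and tight. By (3.8) and (3.9), $\|\Delta_{t_0}\mathsf U_{t_0,t}\|\to0$ uniformly. Inequality (3.3) completes the proof. ∎

## 4 Justification of the Mean Field Model

We now pass from the mean field model to the stationary system with $N$ queues.

### 4.1 Propagation of Chaos in Equilibrium

**Lemma 8.** *Fix $\lambda<1$. The laws $\pi^{N,1}$ and the mean field fixed points, taken over all $N$ and all strategies, form an admissible set. Moreover, with $X$ distributed under $\pi^{N,1}$,*
$$W^N(1,\mu)-W^N(\mu,\mu)=\frac{\mathbb ES^2}{2}-\frac{\varepsilon}{\lambda}\,\mathbb EX.\tag{4.1}$$

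*Proof.* Appendix A.6. ∎

Let $\nu^N$ be the empirical distribution of the queue states in equilibrium.

**Lemma 9.** *Fix $\lambda<1$ and $\mu$.*

*(a) For each $\eta>0$ there is an admissible $\mathcal K$ with $\mathbb P(\nu^N\in\mathcal K)\ge1-\eta$ for all $N$.*

*(b) For all $t$ and $n$, $\ \|\pi^{N,n}-\mathbb E(\Phi_t\nu^N)^{\otimes n}\|\to0$ as $N\to\infty$.*

*Proof.* Appendix A.7. ∎

The following is the main theorem.

**Theorem 3.** *Let $G$ be spread out, with mean one and finite variance. Let $\mathcal M$ be a compact set of strategies not containing $\delta_1$. There is $\lambda_0<1$ such that the following hold for every $\lambda\in(\lambda_0,1)$ and $\mu\in\mathcal M$.*

*(a) The mean field model has exactly one fixed point $\pi$, and $\|\Phi_t\nu-\pi\|\to0$ uniformly on every admissible set.*

*(b) For every $n$, $\ \|\pi^{N,n}-\pi^{\otimes n}\|\to0$ as $N\to\infty$.*

*(c) For every $L$, $W^N(L,\mu)$ converges to the value $W(L,\mu)$ that (2.1) takes for independent queues of law $\pi$.*

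*Proof.* Finitely many of the neighborhoods in Theorem 2 cover $\{1\}\times\mathcal M$. So that theorem holds on $(\lambda_0,1)\times\mathcal M$ for some $\lambda_0<1$.

Let $\nu^0_t$ be the solution started empty. Take $\mathcal K$ from Lemma 9(a), enlarged to contain $\nu^0_0$. By Lemma 9(b),
$$\limsup_N\|\pi^{N,n}-(\nu^0_t)^{\otimes n}\|\le2\eta+n\sup_{\nu\in\mathcal K}\|\Phi_t\nu-\nu^0_t\|.$$
Since $\eta$ is arbitrary, Theorem 2 shows that the left side tends to zero as $t\to\infty$.

The case $n=1$ implies that $\nu^0_t$ is Cauchy in total variation. Call its limit $\pi$. Then (b) follows, and $\pi$ is a fixed point by Lemma 1(a). Every fixed point has $\mathbb EX<\infty$ by Lemma 8, so Theorem 2 gives (a). Part (c) follows from (b) and uniform integrability. ∎

**Remark 2.** The choice $\mathcal M=\{\delta_d\}$ gives the FCFS ansatz of [6, 8] for $\lambda\in(\lambda_0,1)$. The state in [8] also records the elapsed service time. The couplings in Lemmas 1(a) and 9(b) match whole paths, so (b) extends to paths on bounded time intervals, and hence to that coordinate.

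### 4.2 Waiting Times and Tails

In this subsection $G$ need not be spread out. For every bounded measurable $f\ge0$, Lemma 9 gives
$$\limsup_N\int f\,d\pi^{N,1}\le\sup_{\mathcal K\text{ admissible}}\ \overline{\lim}\int f\,d\nu_t .\tag{4.2}$$

**Theorem 4.** *Let $\mathcal M$ be a compact set of strategies not containing $\delta_1$. There are $\lambda_0<1$ and $C$, depending on $G$ and $\mathcal M$, such that for all $\lambda\in(\lambda_0,1)$, $\mu\in\mathcal M$ and $L\le L_{\max}$,*
$$\limsup_N\int|Q-m|\,d\pi^{N,1}\le C,\qquad\limsup_N\left|W^N(L,\mu)-\frac{\log(1-\lambda)}{\log z}\right|\le C .$$

*Proof.* Apply (4.2) and Theorem 1 to truncations of $|Q-m|$ and $|X-m|$, and remove the truncation using Lemma 8. By (2.1), $|W^N(L,\mu)-m|\le1+L\int|X-m|\,d\pi^{N,1}$. Compactness gives uniformity on $\mathcal M$. ∎

**Remark 3.** The leading term depends on the strategy only through its mean. It depends on $G$ through the Laplace transform, whereas the delay under random routing depends only on the variance. For $d=2$, exponential service gives $z=1/2$, and constant service gives $z\approx0.203$.

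**Theorem 5.** *Suppose $\mu$ is supported on $\{\ell,\dots,L_{\max}\}$. Suppose also that $\mathbb ES^\beta<\infty$ for some $\beta\ge2$ with $\zeta:=\ell(1-1/\beta)>1$. Then for every $\lambda<1$ there is $k_0$ such that*
$$\limsup_N\pi^{N,1}(Q\ge k_0+k)\le\exp(-\zeta^k)\qquad\text{for all }k\ge0 .$$
*As $\lambda\to1$, one can take $k_0=m+O(1)$.*

*Proof.* Appendix A.8. ∎

## 5 Externality and Nash Equilibrium

Xu and Hajek [23] showed that, with exponential service, extra sampling helps other customers in the mean field model but can harm them when $N=2$. In large, heavily loaded systems, the first conclusion holds for every service distribution with finite variance.

**Corollary 1.** *Let $\mu_1,\mu_2$ have means $1<d_1<d_2$. For every $\lambda$ close enough to one, and then for all large $N$,*
$$W^N(L,\mu_1)>W^N(L',\mu_2)\qquad\text{for all }L,L'.$$

*Proof.* Since $z$ is strictly decreasing in $d$, the difference of the two values of $m$ tends to $+\infty$ as $\lambda\to1$. Apply Theorem 4. ∎

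The social value of sampling thus grows without bound as $\lambda\to1$. Its private value does not.

**Theorem 6.** *For every $N$ and $\lambda<1$, every Nash equilibrium satisfies*
$$d\le1+\frac{c_w\,\mathbb ES^2}{2c_s}.$$

*Proof.* In equilibrium, $\mathcal C^N(\mu,\mu)\le\mathcal C^N(1,\mu)$. This says $c_s(d-1)\le c_w(W^N(1,\mu)-W^N(\mu,\mu))$. Now use (4.1). ∎

Wherever Theorem 3 applies, define the mean field cost $\mathcal C(L,\mu)=c_wW(L,\mu)+c_sL$.

**Theorem 7.** *Let $G$ be spread out. For every $\lambda$ close enough to one there is a strategy $\mu^\star$ that satisfies the conclusions of Theorem 3 and minimizes $\mathcal C(\cdot,\mu^\star)$. Moreover,*
$$\lim_{N\to\infty}\Big(\mathcal C^N(\mu^\star,\mu^\star)-\min_L\mathcal C^N(L,\mu^\star)\Big)=0 .$$

*Proof.* Put $\eta=\min\{1/2,\ c_w\mathbb ES^2/(4c_sL_{\max})\}$ and $\mathcal M=\{\mu:\mu(1)\le1-\eta\}$. Take $\lambda$ so close to one that Theorem 3 holds on $\mathcal M$ and
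$$W(1,\mu)-W(\mu,\mu)\ge\mathbb ES^2/3\qquad\text{on }\mathcal M.\tag{5.1}$$
This is possible by (4.1) and Theorem 4, because $\varepsilon m\to0$ uniformly on $\mathcal M$.

Write $\pi_\mu$ for the fixed point. For $\mu,\mu'\in\mathcal M$, Lemma 1(a) gives
$$\|\pi_{\mu'}-\pi_\mu\|\le e^{Ct}\|\mu'-\mu\|+\|\Phi^\mu_t\pi_{\mu'}-\pi_\mu\|.$$
By Lemma 8 and Theorem 3(a), the last term tends to zero uniformly in $\mu'$. So $\pi_\mu$ is continuous in $\mu$, and by uniform integrability so is $\mathcal C(L,\mu)$.

The best response correspondence restricted to the compact convex set $\mathcal M$ therefore has a closed graph and nonempty convex values. Kakutani's theorem yields $\mu^\star\in\mathcal M$ minimizing $\mathcal C(\cdot,\mu^\star)$ over $\mathcal M$.

Suppose that $\mu^\star(1)=1-\eta$. By (5.1), some $L\ge2$ satisfies
$$W(1,\mu^\star)-W(L,\mu^\star)\ge\frac{\mathbb ES^2}{3\eta}>\frac{c_sL_{\max}}{c_w}.$$
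Moving mass from $1$ to $L$ then lowers the cost within $\mathcal M$, a contradiction. Thus the constraint is slack, and by linearity $\mu^\star$ minimizes the cost over all strategies. The last assertion follows from Theorem 3(c). ∎

## 6 Conclusions

For spread-out service times with finite variance, the mean field model describes the equilibrium of a large supermarket system at all sufficiently high loads. The logarithmic waiting time holds without the spread-out assumption. Under a moment condition, the doubly exponential tail holds at every load.

Our threshold $\lambda_0$ is not explicit. We make no claim about independence at intermediate loads, for service times that are not spread out, or for infinite variance. The spread-out assumption enters only through Lemma 6, where a server must forget the phase shift caused by an idle period.

## Appendix A: Additional Proofs

### A.1 Proof of Lemma 2

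Let $\mathrm{Dep}(v,t]$ count departures, and let $\Pi(v,t]$ count Poisson points with mark at most $1-4\theta$. For an integer $1\le j\le t$, let $\mathcal E_j$ be the event that the queue is busy throughout $(t-j,t]$ and $\mathrm{Dep}(t-j,t]<(1-\theta)j$.

On $\mathcal E_j$, the sum of $R_{t-j}$ and the next $\lfloor(1-\theta)j\rfloor$ service times exceeds $j$. Splitting according to whether $R_{t-j}>\theta j/2$ and using Lemma 1(b), we get
$$\mathbb P(\mathcal E_j)\le\mathbb P(R_0>\theta t/2)+h(\theta j/2)+\mathbb P\Big(\sum_{i\le(1-\theta)j}(S_i-1)>\theta j/2\Big).\tag{A.1}$$
The Hsu–Robbins theorem [13] states that $\sum_n\mathbb P(|\sum_{i\le n}(S_i-1)|>\eta n)<\infty$ for every $\eta>0$ when the variance is finite. Hence
$$\sum_{j\le t}\mathbb P(\mathcal E_j)\le C+C\,\mathbb E[X_0;X_0>\theta t/2].\tag{A.2}$$

Suppose $Q_t>b(t)$. Let $v$ be the infimum of the times $v'\ge0$ such that $Q>b$ on $[v',t]$. Then $Q_v\le b(v)+1+Q_0\mathbf 1_{v=0}$. On $(v,t]$ the queue is busy and all its arrivals are counted by $\Pi$. Since $b(v)-b(t)\le\theta(t-v)$,
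$$Q_t-b(t)\le1+(Q_0-\theta t)^++\big[\Pi(v,t]-(1-3\theta)(t-v)\big]+\big[(1-\theta)(t-v)-\mathrm{Dep}(v,t]\big].$$
The first bracket is at most the supremum of a Poisson process with negative drift, which has mean at most $C$.

For the second bracket, consider the sequence $j\mapsto(1-\theta)j-\mathrm{Dep}(t-j,t]$. It starts at zero and increases by at most one per step. Its value at $\lfloor t-v\rfloor$ is therefore at most the number of $j\le t-v$ at which it is positive. So the bracket is at most $1+\sum_{j\le t}\mathbf 1_{\mathcal E_j}$.

The lemma follows from (A.2), the inequality $(X-b)^+\le(Q-b)^++R$, and Lemma 1(b). ∎

### A.2 Proof of Lemma 3

For $B\ge1$, define $\phi_B$ by $\phi_B(0)=0$ and $\phi_B'(\xi)=\max\{-B,\min\{\xi,B\}\}$. Then
$$\tfrac12\phi_B'(\xi)^2\le\phi_B(\xi)\le B|\xi|.\tag{A.3}$$
We use Gronwall's inequality in the following form. If $H,K\ge1$ and $J$ is as in Lemma 1(c), then
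$$dV\le(K-V/H)\,dt+dJ\quad\Longrightarrow\quad V(t)\le e^{-(t-t_0)/H}V(t_0)+CKH.\tag{A.4}$$

Suppose $x\le M$ on an interval, with $M\ge1$, and put $B=2M/\eta_0$. Markov's inequality gives $s_k\le\eta_0$ for $k\ge B$. By (2.2) and (3.1), Lemma 2 applies on that interval with $b\equiv B$.

Let $K\ge1$ bound $\mathbb E(X_t-B)^++\mathbb ER_t$, and put $V=\mathbb E\phi_B(X_t)$. Since $\phi_B'(0)=0$, Lemma 1(c,d) gives
$$dV\le\big(CK-\varepsilon\,\mathbb E\phi_B'(X_t)\big)dt+dJ.$$
Since $x\le\mathbb E\phi_B'(X_t)+K$, (A.3) yields
$$dV\le(CK-\varepsilon V/B)\,dt+dJ,\qquad x\le\sqrt{2V}+K.\tag{A.5}$$

First take the interval $[0,t_1]$ and $M=1+\sup_{t\le t_1}x(t)$. Lemma 2 allows $K=C(1+x(0))$. By (A.4) and (A.5), $M\le1+K+C\sqrt{KM/\varepsilon}$. So $M\le CK/\varepsilon$, which proves the first claim.

Next take $M=1+\overline{\lim}\,x(t)$, now known to be finite, and an interval $[t_0,\infty)$ on which $x\le M$ for all solutions started in $\mathcal K$. Since $\Phi_{t_0}\mathcal K$ is admissible, Lemma 2 eventually allows $K=C$. Then $M\le C+C\sqrt{M/\varepsilon}$, which proves the second claim. ∎

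### A.3 Proof of Theorem 1

Choose $\kappa$ slightly below $\kappa_*$, and then $r_0$ large, so that $w=\mathbb Ee^{-\kappa(S\wedge r_0)}$ satisfies
$$\kappa<d(1-w),\qquad w^2<z<w.$$
Then choose $c_1>0$ and $\eta\in(0,\eta_0]$ such that
$$\lambda u'(1-\eta)(1-w)-\kappa>2c_1,\qquad\eta\log(1/w)<c_1 .$$
These choices are made at $(1,\mu_0)$, and by continuity they remain valid in heavy traffic. We also assume $\varepsilon\le\theta$.

Let $D(t)=\mathbb E|X_t-x(t)|$ and $D^*=\overline{\lim}\,D(t)$. By Lemma 3, $D^*$ is finite. Since $|Q-X|\le1+R$, we can take $B=(D^*+C)/\eta$ so that eventually
$$\mathbb P(|Q_t-x(t)|\ge B)\le\eta.\tag{A.6}$$

**Step 1. The tails outside the window.** By (3.2) and (A.6), Lemma 2 applies from a late time with $b=x+B$. So eventually $\mathbb E(X_t-x-B)^+\le C$.

For the lower tail, put $\hat f=w^Ye^{-\kappa(R\wedge r_0)}$ and $\hat F(t)=\mathbb E\hat f(Q_t,R_t)$. By the choice of $w$, a service completion leaves $\hat f$ unchanged in mean, and an arrival multiplies it by $w$ in mean. Thus
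$$\hat F'\le\mathbb E\big[\hat f\,(\kappa-(1-w)a_Q)\big].$$
If $Q\le x-B$, then $a_Q\ge\lambda u'(1-\eta)$ by (3.1) and (A.6). Otherwise $\hat f\le w^{x-B-1}$. Hence $\hat F'\le-2c_1\hat F+Cw^{x-B}$.

Put $\Theta=w^{B-x}\hat F$. If $\Theta>1$, then $x>B$, so $x'\le p_0\le\eta$, and therefore $\Theta'\le-c_1\Theta+C$. It follows that eventually $\Theta\le C$. Since $\hat f\ge e^{-\kappa r_0}w^k$ on $\{Q\le k\}$, eventually
$$\hat F\le Cw^{x-B},\qquad\mathbb P(Q_t\le k)\le Cw^{x-B-k}\quad\text{for all }k\ge0.\tag{A.7}$$
Summing over $k\le x-B$ gives $\mathbb E(x-B-X_t)^+\le C$. Combining the two tails, eventually
$$\mathbb E\big|X_t-x-\phi_B'(X_t-x)\big|\le C.\tag{A.8}$$

**Step 2. The window has bounded width.** Put $V=\mathbb E\phi_B(X_t-x)$ and $\chi=\phi_B'(X_t-x)$. By Lemma 1(c) and (3.2),
$$dV=\big(\mathbb E[\chi(a_Q-\lambda)]+\mathbb E[\chi(\mathbf 1_{Q=0}-p_0)]\big)dt+dJ.$$
The second expectation is nonpositive, because $\chi$ is smallest when the queue is empty. By Lemma 1(d) and (A.8), the first is at most $C-cD$.

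By (A.3) and (A.8), $V\le BD$ and $D\le\sqrt{2V}+C$. Hence (A.4) gives $\overline{\lim}\,V\le CB$, and so
$$D^*\le C\sqrt{D^*+C}+C.$$
Therefore $D^*\le C$ and $B\le C$.

**Step 3. The location of the window.** Put $f=z^Ye^{-\kappa_*R}$ and $F(t)=\mathbb Ef(Q_t,R_t)$. The computation in Step 1 now gives the identity
$$F'=\kappa_*(F-p_0)-(1-z)\,\mathbb E[fa_Q].$$
Set $\psi=x+F/\kappa_*$, so that $|\psi-x|\le C$. The idle probability cancels against (3.2), leaving
$$\psi'=\frac1d\,\mathbb E[f(\lambda d-a_Q)]-\varepsilon(1-F).\tag{A.9}$$

On $[0,1]$ we have $c(1-\xi)\le d-u'(\xi)\le C(1-\xi)$. Averaging over $[s_{k+1},s_k]$ gives
$$c\,\mathbb P(Q\le k)\le\lambda d-a_k\le C\,\mathbb P(Q\le k).$$
By (A.7) and $w^2<z$,
$$\mathbb E[f(\lambda d-a_Q)]\le C\sum_kz^k\min\{1,w^{2(x-k)}\}\le Cz^x .$$

For a lower bound, let $Q'$ be an independent copy of $Q$. For large $C$, the event $\{Q'\le Q,\ X\le x+C,\ R\le C\}$ has probability at least $1/4$, by Step 2 and Markov's inequality. Thus
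$$\mathbb E[f(\lambda d-a_Q)]\ge c\,\mathbb E[f;Q'\le Q]\ge cz^x.$$

Finally, $F\le\hat F\le Cw^x$, so $F\le1/2$ when $x$ is large. Since $z^m=\varepsilon$, (A.9) shows that eventually
$$\psi'\ge\varepsilon\ \text{ if }\psi\le m-C,\qquad\psi'\le-\varepsilon/4\ \text{ if }\psi\ge m+C.$$
By Lemma 3, $\psi$ is bounded uniformly over $\mathcal K$. So eventually $|\psi-m|\le C$. Together with Step 2 and $|Q-X|\le1+R$, this proves the theorem. ∎

### A.4 Proof of Lemma 5

In this proof, constants may depend on $\lambda$ and $\mathcal K$. Consider the laws $\nu_t,\tilde\nu_t$ and their mixtures, over all $t\ge0$. Under these laws, $Q$ is tight by Lemma 3 and $R$ is uniformly integrable. Choose $k_1\ge2$ with $s_{k_1}\le\eta_0$ for all of them, and put
$$V(k,r)=\max\{k,k_1\}+r,\qquad\mathcal B=\{k\le k_1,\ r\le r_1\}.$$

Outside $\mathcal B$, service completions occur only at levels above $k_1$. They change $V$ by $S-1$, which has mean zero. Upward jumps increase $\max\{k,k_1\}$ only if $k\ge k_1$, and they then have rate at most $1-4\theta$. By (3.4), the drift of $V(Z)$ outside $\mathcal B$ is at most
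$$-1+(1-4\theta)+C\sup\mathbb E[(R-r)^+;Q\ge k-1],$$
where the supremum is over the laws above. For large $k_1$ and $r_1$, this is at most $-3\theta$. Optional stopping shows that $Z$ reaches $\mathcal B$ in mean time at most $V(k,r)/(3\theta)$.

Let $T_1=r_1+2k_1$. Starting in $\mathcal B$, with probability at least $e^{-dT_1}/2$ there is no jump of $\mathsf A$ for time $T_1$ and the next $k_1$ service times sum to at most $2k_1$. On this event $Z$ reaches level one within time $T_1$.

Whether or not that happens, the mean of $V$ after this attempt is bounded. Indeed, upward jumps have bounded rate, and residuals drawn from the $p_k$ contribute at a bounded mean rate. The number of new services is at most $k_1$ plus the number of upward jumps. So the mean time to return to $\mathcal B$ is bounded, and summing over a geometric number of attempts proves the lemma. ∎

### A.5 Proof of Lemma 6

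Write $d=d_0$. Consider two M/G/1 queues with arrival rate $d$, one started from $\gamma$ and the other, marked by tildes, started empty. The difference of their tail measures is $\Delta_t=\gamma\mathsf U^0_t$.

**Step 1. Renewal coupling.** Let $G_t$ be the law of the residual time at $t$ of a renewal process with interarrival law $G$ and a renewal at time zero. Let $G_e(dr)=\mathbb P(S>r)\,dr$ be its stationary law, and put $\iota(t)=\|G_t-G_e\|$. For spread-out $G$ with finite mean, $\iota(t)\to0$ [3, Section VII.1]. Fix $t_*>0$ with $\iota\le1/2$ on $[t_*,\infty)$.

Couple two residual processes in rounds. From residuals $r,r'$, a round lasts $\max\{r,r'\}+t_*$. The two laws at its end are within distance one, so the residuals can be made equal with probability at least $1/2$. Once equal, they are kept equal.

The means of $G_t$ are bounded, by the argument for Lemma 1(b). So round $n+1$ contributes at most $C\,\mathbb P(\text{round }n\text{ is played})\le C2^{-n}$ to the expected coupling time. Since $G$ and $G_e$ have finite means, the coupling time from these two laws has finite mean. Hence $\int_0^\infty\iota(t)\,dt<\infty$.

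**Step 2. Level one.** Since $d>1$, either queue has a geometric number of busy periods, the last of which is infinite. In particular, $p_0(t)\to0$ and $\int_0^\infty p_0\,dt<\infty$.

Extend the services of each finite busy period by an independent renewal process started at its end, and then subtract that extension. This gives
$$\mathrm{Law}(R_t)=p_0(t)\delta_0+\mathbb E\sum_{\text{starts }v\le t}G_{t-v}-\mathbb E\sum_{\text{ends }v\le t}G_{t-v},$$
where the sums run over the starts and ends of busy periods. The numbers of terms differ by $\mathbf 1_{Q_t>0}$, so
$$\|\mathrm{Law}(R_t)-G_e\|\le2p_0(t)+\mathbb E\sum_{\text{starts and ends }v\le t}\iota(t-v).$$
The right side is integrable and tends to zero.

Now $\Delta_t(1,\cdot)$ is the difference of the laws of $R_t$ and $\tilde R_t$ on $(0,\infty)$. These variables are uniformly integrable by Lemma 1(b). Therefore
$$\int_0^\infty\|\Delta_t(1,\cdot)\|\,dt<\infty,\qquad\int(1+r)\,|\Delta_t|(1,dr)\to0.\tag{A.10}$$

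**Step 3. Higher levels.** Let $\mathsf M_t$ be the Markov semigroup on $\mathbb Z\times(0,\infty)$ under which the level rises at rate $d$ and falls at each renewal, with no boundary. For every state $y$ and every $v\ge0$,
$$\|\mathsf M_{t-v}(y,\cdot)-\gamma\mathsf M_t\|\to0\qquad(t\to\infty).\tag{A.11}$$
To see this, couple the residuals as in Step 1. Apart from the Poisson counts on $(v,t]$, the two levels then eventually differ by a finite random constant. Those counts are independent of the renewals, and a Poisson law with diverging mean is asymptotically invariant in total variation under any fixed shift.

Let $\mathsf K_t$ be $\mathsf M_t$ killed at the time $\tau$ of entering level one. For $y$ of level at least two,
$$\mathsf K_t(y,\cdot)=\mathsf M_t(y,\cdot)-\mathbb E_y[\gamma\mathsf M_{t-\tau};\tau\le t].$$
So (A.11) gives $\|\mathsf K_{t-v}(y,\cdot)-\mathbb P_y(\tau=\infty)\,\gamma\mathsf M_t\|\to0$.

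By the form of $\mathsf A^0$, the restriction of $\Delta_t$ to levels $k\ge2$ equals
$$d\int_0^t\big(\delta_2\otimes\Delta_v(1,\cdot)\big)\mathsf K_{t-v}\,dv .$$
By (A.10) and dominated convergence, $\|\Delta_t-\rho_0\gamma\mathsf M_t\|\to0$ for some real $\rho_0$. Since $\gamma\mathsf M_t$ is a probability measure, the total mass of $\Delta_t$ tends to $\rho_0$. Using (A.10) again, $\|\Delta_t\|_\omega\to|\rho_0|$.

**Step 4. The constant.** The total mass of $\Delta_t$ is $\mathbb EQ_t-\mathbb E\tilde Q_t$. By (A.10), this has the same limit as $\mathbb EX_t-\mathbb E\tilde X_t$. For either queue, the derivative of $\mathbb EX_t$ is $d-1+p_0(t)$. The queue started empty is a copy of the other, delayed by an idle period of mean $1/d$. Therefore
$$\rho_0=1+\int_0^\infty(p_0-\tilde p_0)\,dt=1-\frac1d.\qquad∎$$

### A.6 Proof of Lemma 8

Consider a stationary queue of either kind, with arrival intensity $\alpha\le L_{\max}$. Arrivals and service starts both have rate $\lambda$. For bounded nondecreasing $\chi$,
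$$\mathbb E[\chi(Y)(\alpha-\lambda)]\le0.\tag{A.12}$$
For a fixed point, this was shown in the proof of Lemma 1(d). In the finite system, the intensities $\alpha_i$ average to $\lambda$ and are ordered oppositely to the lengths $Q_i$. So (A.12) follows from exchangeability and Chebyshev's sum inequality. Also, letting $t\to\infty$ in Lemma 1(b) gives $\mathbb P(R>r)\le h(r)$.

Take $\phi(0)=0$ and $\phi'(\xi)=\min\{(\xi-K)^+,M\}$, with $K\ge0$. The increment $\phi(X_1)-\phi(X_0)$ is integrable. It has mean zero, as one sees from stationarity by truncating $\phi$. The expansion in Lemma 1(c) therefore gives
$$\mathbb E[\phi'(X)(1-\alpha)]=J(1)\le\lambda\,\mathbb ES^2/2.\tag{A.13}$$
Since $0\le\phi'(X)-\phi'(Y)\le R\mathbf 1_{X>K}$, (A.12) yields
$$\varepsilon\,\mathbb E\phi'(X)\le J(1)+L_{\max}\mathbb E[R;X>K].\tag{A.14}$$
Taking $K=0$ and $M\to\infty$ shows that $\mathbb EX\le C/\varepsilon$.

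Now let $K\ge2$. An arrival contributes to $J$ only if $X>K-1$. A service start with $q$ customers present contributes only if $q>K/2$ or $S>K/2$. By level crossing, starts with $q>K/2$ have the same rate as arrivals that find more than $K/2$ customers. Hence
$$J(1)\le C\,\mathbb P(X>K/2-1)+\mathbb E[(S-1)^2;S>K/2].$$
Letting $M\to\infty$ in (A.14), we find that $\mathbb E(X-K)^+\to0$ as $K\to\infty$, uniformly over all the laws considered. This is admissibility.

Finally, take $K=0$ and $M\to\infty$ in (A.13). Each remainder increases to half the squared jump, so $\mathbb E[X(1-\alpha)]=\lambda\mathbb ES^2/2$. In the finite system, $\mathbb EX=W^N(1,\mu)-1$ and $\mathbb E[X\alpha]=\lambda(W^N(\mu,\mu)-1)$. This gives (4.1). ∎

### A.7 Proof of Lemma 9

(a) By Lemma 8 and the de la Vallée-Poussin criterion, there is $\Psi\ge0$ with $\Psi(\xi)/\xi\to\infty$ and $\sup_N\int\Psi(X)\,d\pi^{N,1}<\infty$. Take $\mathcal K=\{\nu:\int\Psi(X)\,d\nu\le M\}$ with $M$ large, and apply Markov's inequality.

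(b) Start the system in equilibrium, with empirical distribution $\nu^N$, and put $\nu_t=\Phi_t\nu^N$. Give each queue a copy with the same initial state, Poisson points and service times, but with arrival rates $a_k(\nu_t)$. Given the initial states, the copies are independent, and the average of their laws is $\nu_t$.

Let $s^N_k$ and $\hat s^N_k$ be the fractions of queues and of copies with length at least $k$. The conditional variance of $\hat s^N_k(t)$ is at most $s_k(\nu_t)/N$. Hence
$$\mathbb E\sup_k|\hat s^N_k(t)-s_k(\nu_t)|\le\Big(\frac1N\,\mathbb E\sum_{k\ge1}s_k(\nu_t)\Big)^{1/2}\le\Big(\frac{C/\varepsilon+t}{N}\Big)^{1/2}.$$

Sampling with and without replacement differ by $O(1/N)$ in total variation. So a queue of length $k$ has arrival intensity $a(s^N_k,s^N_{k+1})+O(1/N)$. Let $q(t)$ be the probability that a given queue and its copy have differed by time $t$. Then
$$q(t)\le C\int_0^t\Big(q(v)+\frac1N+\Big(\frac{C/\varepsilon+v}{N}\Big)^{1/2}\Big)dv .$$
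By Gronwall's inequality, $q(t)\to0$ as $N\to\infty$.

Given $\nu^N$, the initial states of the first $n$ queues are a sample without replacement from $\nu^N$. The conditional law of their copies at time $t$ is thus within $O(n^2/N)$ of $\nu_t^{\otimes n}$. The queues themselves have law $\pi^{N,n}$ at time $t$, which proves (b). ∎

### A.8 Proof of Theorem 5

Take $\mu_0=\mu$, and allow constants to depend on $\beta$. Fix an admissible $\mathcal K$, and put $\bar s_k=\overline{\lim}\,s_k(\nu_t)$. Since $\ell\ge2$, there is $\eta_1>0$ with $u'(\eta_1)\le1/8$. Let $k_0$ be any level with $\bar s_{k_0}<\eta_1$. After shifting the time origin, we may assume that $a_k\le1/8$ for all $k\ge k_0$ at all times.

The Fuk–Nagaev inequality [17] states that, for $\beta\ge2$,
$$\mathbb P\Big(\sum_{i\le n}(S_i-1)>\xi\Big)\le Cn\xi^{-\beta}+e^{-c\xi^2/n}.$$
Also, $h(\theta j/2)\le Cj^{1-\beta}$. So (A.1) gives
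$$\mathbb P(\mathcal E_j)\le\mathbb P(R_0>\theta t/2)+Cj^{1-\beta}.$$

Fix an integer $T\ge1$, and suppose that $Q>k_0$ throughout $[t-T,t]$. Let $v$ be the start of this excursion above $k_0$.

If $v>0$, then $Q_v=k_0+1\le Q_t$, so $(v,t]$ contains no more departures than arrivals. Choose $j\in\{T,2T,4T,\dots\}$ with $j\le t-v<2j$. Then either $\mathcal E_j$ occurs, or $(t-2j,t]$ contains at least $3j/4$ Poisson points with mark at most $1/8$. The latter has probability at most $e^{-cj}$.

If $v=0$, then either $\mathcal E_{\lfloor t\rfloor}$ occurs, or $Q_0$ plus the number of such points in $(0,t]$ is at least $3\lfloor t\rfloor/4$. The probability of this tends to zero uniformly.

There are $O(\log t)$ possible values of $j$, and $\log t\cdot\mathbb P(R_0>\theta t/2)\to0$ uniformly. Summing over $j$ gives
$$\overline{\lim}\ \mathbb P(Q>k_0\text{ throughout }[t-T,t])\le CT^{1-\beta}.$$

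Let $k\ge k_0$. If $Q_t\ge k+1$, then either the event just bounded occurs, or some arrival in $(t-T,t]$ found at least $k$ customers. Such arrivals have mean rate $\lambda u(s_k)\le s_k^\ell$. Therefore
$$\bar s_{k+1}\le T\bar s_k^{\,\ell}+CT^{1-\beta}.$$
Take $T=\lceil\bar s_k^{\,-\ell/\beta}\rceil$, or let $T\to\infty$ if $\bar s_k=0$. This gives $\bar s_{k+1}\le C_1\bar s_k^{\,\zeta}$, where $C_1\ge1$ does not depend on $\lambda$, $k_0$ or $\mathcal K$.

If in addition $C_1^{1/(\zeta-1)}\bar s_{k_0}\le1/e$, iteration gives $\bar s_{k_0+k}\le\exp(-\zeta^k)$. By Markov's inequality and Lemma 3, both conditions on $k_0$ hold with $k_0=\lceil C/\varepsilon\rceil$. In heavy traffic, Theorem 1 allows $k_0=\lceil m+C\rceil$. Neither choice depends on $\mathcal K$, so (4.2) completes the proof. ∎
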